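\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{A short passage from braces to groups of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $A$ be a brace with $p^{n}$ elements. Smoktunowicz proved that for $n<p-1$ the factor brace $A/ann(p^{4})$ is the group of flows of a left nilpotent pre-Lie ring. Using the Lazard correspondence, Trappeniers later proved this for $A$ itself whenever $n<p$.

We give a short, self-contained proof of both statements. It uses neither the Lazard correspondence nor the Baker--Campbell--Hausdorff formula. Their place is taken by one elementary lemma about polynomials.
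\end{abstract}

\section{Introduction}

Let $A$ be a brace with $p^{n}$ elements, where $p$ is a prime, and put $ann(p^{i})=\{a\in A: p^{i}a=0\}$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}\label{Main}
Let $p$ be a prime, let $n<p$ be a natural number, and let $(A,+,\circ)$ be a brace with $p^{n}$ elements. For every $i\geq 0$, the factor brace $A/ann(p^{i})$ is the group of flows of a left nilpotent pre-Lie ring with the same addition. In particular, taking $i=0$, this is true of $A$ itself.
\end{theorem}

Groups of flows are due to Agrachev and Gamkrelidze \cite{AG}. Rump \cite{Rump} related them to braces, and Smoktunowicz \cite{passage} constructed them for left nilpotent pre-Lie rings of order $p^{n}$ with $n<p-1$. The case $i=4$, $n<p-1$ of Theorem \ref{Main} is the main theorem of \cite{back}, where pre-Lie rings are also called pre-Lie algebras. It is proved there by inverting a construction of Shalev and Smoktunowicz \cite{shsm}, through a series of inductions on non-associative words.

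The closest earlier work is that of Trappeniers \cite[Theorem 1.1]{Tr}, which contains the case $i=0$. So only the proof given here is new. Trappeniers also treats skew braces and the converse direction, which we do not. His argument starts from the Lazard correspondence \cite{Lazard}, that is, from the Baker--Campbell--Hausdorff formula and its two inverse formulas. It then determines how this correspondence acts on derivations and on semidirect sums of filtered Lie rings.

Like Trappeniers, we view the brace as a group $G$ of affine maps and read off the pre-Lie product from $\log G$. This plan is classical for Lie groups (see \cite{Burde}), and the Lazard correspondence had already been applied to braces by Rump \cite{Rump} and Bachiller \cite{DB}. We place $G$ in a single associative ring, where the only real issue is whether $\log G$ is closed under sums and commutators. That it is closed is a special case of Lazard's theorem. We prove it directly, by showing that \emph{a polynomial curve in $\log G$ has its linear coefficient in $\log G$} (Lemma \ref{tangent}). Sums and commutators are both such coefficients, and no higher coefficient ever has to be computed.

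The ingredients of that lemma have precedents. Polynomial sequences in a group are a tool in \cite{Lazard}. Cancelling an error term by multiplying rescaled copies of a curve is a form of Richardson extrapolation, used for product formulas by Suzuki \cite{Suzuki} and Yoshida \cite{Yoshida}. Primitive roots serve to isolate linear terms in \cite{passage,shsm}. Our proofs use no result from any of the cited papers. The standard properties of $\exp$ and $\log$ which we need are collected in Section \ref{facts}.

We use the definitions of \cite{passage}. A \emph{brace} $(A,+,\circ)$ consists of an abelian group $(A,+)$ and a group $(A,\circ)$ such that $a\circ(b+c)+a=a\circ b+a\circ c$. Thus $0$ is the identity of both groups, and each map $\lambda_{a}(b)=a\circ b-a$ is additive. A \emph{pre-Lie ring} is an abelian group with a biadditive product satisfying
\[a\cdot(b\cdot c)-b\cdot(a\cdot c)=(a\cdot b-b\cdot a)\cdot c.\]
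Write $L_{u}(b)=u\cdot b$. The ring is \emph{left nilpotent} if all sufficiently long products of maps $L_{u}$ vanish. When its order is $p^{n}$ with $n<p$, products of length $n$ already vanish, and one sets
\[e^{L_{u}}(b)=\sum_{k=0}^{p-1}\frac{1}{k!}L_{u}^{k}(b),\qquad W(u)=\sum_{k=1}^{p-1}\frac{1}{k!}L_{u}^{k-1}(u).\]
A brace with the same addition is the \emph{group of flows} of this ring if $W$ is a bijection and
\[a\circ b=a+e^{L_{\Omega(a)}}(b),\qquad\text{where }\Omega=W^{-1}.\]

From now on $p$, $n$ and $(A,+,\circ)$ are as in Theorem \ref{Main}.

\section{Nilpotency of a ring attached to a brace}

Form the abelian group $M=A\oplus\langle v\rangle$, where $v$ is a new element of order $p^{n}$, and let $S=\End(M)$. Note that $p^{n}S=0$. For $a\in A$ define $g_{a}\in S$ by $g_{a}(v)=v+a$ and $g_{a}(b)=\lambda_{a}(b)$ for $b\in A$. Then
\begin{equation}\label{affine}
g_{a}(v+b)=v+a\circ b\qquad(a,b\in A).
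\end{equation}
The elements $v+b$ generate $M$, so $g_{a}g_{c}=g_{a\circ c}$ and $g_{0}=1$. Hence $G=\{g_{a}:a\in A\}$ is a group of order $p^{n}$.

Let $R$ be the additive subgroup of $S$ generated by the elements $g-1$ with $g\in G$. It is closed under multiplication, because $(g-1)(h-1)=(gh-1)-(g-1)-(h-1)$. Clearly $G\subseteq 1+R$ and $RM\subseteq A$. The next lemma is in essence Rump's left nilpotency theorem \cite{rump}.

\begin{lemma}\label{nil}
We have $R^{n}A=0$ and $R^{p}=0$.
\end{lemma}
\begin{proof}
Let $B$ be a proper $G$-invariant subgroup of $A$. The $p$-group $G$ acts on the nonzero $p$-group $A/B$, so the fixed points form a nonzero subgroup $B'/B$. Thus $B'$ is $G$-invariant and strictly larger than $B$, and $RB'\subseteq B$. Starting from $B=0$ we reach $A$ in at most $n$ such steps, so $R^{n}A=0$. Therefore $R^{n+1}M=0$, and $n+1\leq p$ gives $R^{p}=0$.
\end{proof}

\section{Some properties of the set $\log G$}

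Since $R^{p}=0$, the exponential and the logarithm are mutually inverse bijections between $R$ and $1+R$ (Lemma \ref{explog}). Put
\[\g=\log G=\{x\in R:e^{x}\in G\}.\]
If $x,y\in\g$ and $m\in\Z$, then $mx$ and $\log(e^{x}e^{y})$ lie in $\g$, because $e^{mx}=(e^{x})^{m}$ and $G$ is a group.

Let $t$ be a central indeterminate, and put
\[P=Rt+R^{2}t^{2}+\cdots+R^{p-1}t^{p-1}\subseteq S[t].\]
As $R^{p}=0$, this is a subring without identity, and $P^{p}=0$. So Lemma \ref{explog} applies to $P$ as well. Call $f\in P$ a \emph{curve} if $f(m)\in\g$ for every $m\in\Z$. We need two observations about curves $f$ and $h$.
\begin{itemize}
\item[(a)] For $m\in\Z$, the polynomials $mf(t)$, $f(mt)$ and $\log(e^{f}e^{h})$ are curves. Indeed, they lie in $P$, and evaluation at an integer commutes with $\exp$ and $\log$.
\item[(b)] If $fh\equiv hf\pmod{t^{j}}$, then $\log(e^{f}e^{h})\equiv f+h\pmod{t^{j}}$. This is Lemma \ref{explog} for the image of $P$ in $S[t]/(t^{j})$.
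\end{itemize}

\begin{lemma}\label{tangent}
If $f$ is a curve and $z$ is the coefficient of $t$ in $f$, then $z\in\g$.
\end{lemma}
\begin{proof}
Let $r$ be a primitive root modulo $p$. For $k=2,\ldots,p$ we construct a curve $f_{k}$ with $f_{k}\equiv zt\pmod{t^{k}}$, beginning with $f_{2}=f$.

Suppose that $k<p$ and that $f_{k}$ has been found. Work modulo $t^{k+1}$, and write $f_{k}\equiv zt+ct^{k}$. By (a) we have curves
\[F=f_{k}(rt)\equiv rzt+r^{k}ct^{k},\qquad H=-r^{k}f_{k}(t)\equiv -r^{k}zt-r^{k}ct^{k}.\]
Both $FH$ and $HF$ are congruent to $-r^{k+1}z^{2}t^{2}$, so (b) gives
\[\log(e^{F}e^{H})\equiv F+H\equiv(r-r^{k})zt.\]
Since $0<k-1<p-1$, the integer $r-r^{k}$ is prime to $p$. Let $m$ be its inverse modulo $p^{n}$. By (a), we can take $f_{k+1}=m\log(e^{F}e^{H})$.

Elements of $P$ have degree less than $p$. Therefore $f_{p}=zt$, and $z=f_{p}(1)\in\g$.
\end{proof}

\begin{proposition}\label{Lie}
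If $x,y\in\g$, then $x+y\in\g$ and $xy-yx\in\g$. In particular, $\g$ is an additive subgroup of $R$.
\end{proposition}
\begin{proof}
The polynomials $xt$ and $yt$ are curves, and they commute modulo $t^{2}$. By (a) and (b), $\log(e^{xt}e^{yt})$ is a curve with linear coefficient $x+y$. Lemma \ref{tangent} gives $x+y\in\g$. As $\g$ is closed under integer multiples, it is an additive subgroup.

Now let $f=e^{xt}ye^{-xt}-y$. Its constant term is zero and its coefficient of $t^{j}$ lies in $R^{j+1}\subseteq R^{j}$, so $f\in P$. For $m\in\Z$ put $g=e^{mx}\in G$. Then
\[f(m)=gyg^{-1}-y=\log(ge^{y}g^{-1})-y\in\g.\]
Hence $f$ is a curve. Its linear coefficient is $xy-yx$, so Lemma \ref{tangent} applies again.
\end{proof}

\section{Obtaining the pre-Lie ring from $\log G$}

\begin{theorem}\label{flows}
The brace $(A,+,\circ)$ is the group of flows of a left nilpotent pre-Lie ring $(A,+,\cdot)$.
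\end{theorem}
\begin{proof}
Consider the homomorphism of additive groups $\g\to A$, $x\mapsto x(v)$. If $x(v)=0$ then $e^{x}$ fixes $v$. The only element of $G$ which fixes $v$ is $g_{0}=1$, so $x=0$. Since $|\g|=|G|=|A|$, the homomorphism is an isomorphism. Denote its inverse by $a\mapsto x_{a}$, so that $x_{a}(v)=a$, and define
\[a\cdot b=x_{a}(b)\qquad(a,b\in A).\]
This product is biadditive, and it is left nilpotent because $R^{n}A=0$. By Proposition \ref{Lie}, the element $x_{a}x_{b}-x_{b}x_{a}$ lies in $\g$. It sends $v$ to $a\cdot b-b\cdot a$, and therefore
\[x_{a}x_{b}-x_{b}x_{a}=x_{a\cdot b-b\cdot a}.\]
Evaluating both sides at $c\in A$ gives the pre-Lie identity.

For $u,b\in A$ and $k\geq1$ we have $x_{u}^{k}(v)=L_{u}^{k-1}(u)$ and $x_{u}^{k}(b)=L_{u}^{k}(b)$. Consequently
\begin{equation}\label{flow}
e^{x_{u}}(v+b)=v+W(u)+e^{L_{u}}(b).
\end{equation}
Taking $b=0$ shows that the element $e^{x_{u}}$ of $G$ is $g_{W(u)}$. Since $u\mapsto e^{x_{u}}$ and $a\mapsto g_{a}$ are both bijections from $A$ to $G$, the map $W$ is a bijection. Comparing \eqref{affine} with \eqref{flow} for $u=\Omega(a)$, we obtain $a\circ b=a+e^{L_{\Omega(a)}}(b)$.
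\end{proof}

{\em Remark.} The construction is explicit. Put $a*b=a\circ b-a-b$. Evaluating $x_{\Omega(a)}=\log g_{a}$ at $v$ and at $b$ gives the following sums, each with $p-1$ terms:
\begin{align*}
\Omega(a)&=a-\tfrac12\,a*a+\tfrac13\,a*(a*a)-\cdots,\\
\Omega(a)\cdot b&=a*b-\tfrac12\,a*(a*b)+\tfrac13\,a*(a*(a*b))-\cdots.
\end{align*}

\section{Groups of flows and the factor braces $A/ann(p^{i})$}

{\bf Proof of Theorem \ref{Main}.}
Let $(A,+,\cdot)$ be the pre-Lie ring of Theorem \ref{flows}, and let $I=ann(p^{i})$. Since $p^{i}(a\cdot b)=(p^{i}a)\cdot b=a\cdot(p^{i}b)$, the subgroup $I$ is a two-sided ideal of this ring. So $A/I$ is a left nilpotent pre-Lie ring.

Write $[a]=a+I$, and let $W'$ be the map $W$ of the ring $A/I$. Then $W'([u])=[W(u)]$. Hence $W'$ is surjective, and it is bijective because $A/I$ is finite. Its inverse $\Omega'$ satisfies $\Omega'([a])=[\Omega(a)]$. By Theorem \ref{flows},
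\[[a\circ b]=[a]+e^{L_{\Omega'([a])}}([b]).\]
The right-hand side depends only on $[a]$ and $[b]$, which shows that the factor brace $A/I$ is well defined. The same equation says that this brace is the group of flows of the pre-Lie ring $A/I$. In both structures the addition is that of the group $(A,+)/I$. \qed

\section{Standard facts used in the proofs}\label{facts}

Let $T$ be a ring with identity such that $p^{n}T=0$, and let $N\subseteq T$ be a subring, without identity, such that $N^{p}=0$. For $x\in N$ put
\[e^{x}=\sum_{k=0}^{p-1}\frac{x^{k}}{k!},\qquad\log(1+x)=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}x^{k}}{k}.\]
The denominators are inverted modulo $p^{n}$. Thus both maps are polynomials with integer coefficients, and they commute with ring homomorphisms and with conjugation.

\begin{lemma}\label{explog}
The maps $\exp:N\to1+N$ and $\log:1+N\to N$ are mutually inverse. If $x,y\in N$ commute, then $e^{x}e^{y}=e^{x+y}$.
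\end{lemma}
\begin{proof}
The power series identities $\log(e^{X})=X$, $e^{\log(1+X)}=1+X$ and $e^{X}e^{Y}=e^{X+Y}$ hold in ${\mathbb Q}[X,Y]/(X,Y)^{p}$. There only denominators prime to $p$ occur, so they hold in the subring $\Z_{(p)}[X,Y]/(X,Y)^{p}$. For commuting $x,y\in N$, the substitution $X\mapsto x$, $Y\mapsto y$ defines a homomorphism from this subring to $T$.
\end{proof}

\end{document}
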